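\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Rm{\mathbb{R}}
\def\Zm{\mathbb{Z}}
\def\J{\mathcal{J}}
\def\cS{\mathcal{S}}
\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}
\def\sR{\mathsf{R}}
\def\Ev{\mathrm{Ev}}
\def\Od{\mathrm{Od}}
\def\wW{\widetilde W}

\title{On the Pestov--Uhlmann reconstruction formulas on simple surfaces: a counterexample and an exact inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a simple surface, filtered backprojection applied to the ray transform of a symmetric $k$-differential $f$ returns $f+W_k^2f$, where $W_k$ is a smoothing operator. We show that inserting one explicit boundary weight in the filter turns the error operator into a strict contraction. This yields exact, geometrically convergent reconstruction formulas on every simple surface and for every $k$, with no assumption on curvature.

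We then show that the original equation cannot serve this purpose: for every integer $k$ there is a simple surface on which $Id+W_k^2$ is not injective. The case $k=0$ disproves a conjecture stated by Monard and Paternain.
\end{abstract}

\section{Introduction}

Computerized tomography rests on the inversion of the Radon transform by filtered backprojection. When rays are bent by the medium, the relevant operator is the geodesic X-ray transform of a Riemannian surface $(M,g)$,
\[
If(x,v)=\int_0^{\tau(x,v)}f(\varphi_t(x,v))\,dt,\qquad (x,v)\in\partial_+SM .
\]
Here $\varphi_t$ is the geodesic flow on the unit circle bundle $SM$, $\tau$ is the exit time, and $\partial_+SM$ is the set of inward unit vectors at the boundary. We assume that $M$ is \emph{simple}: compact, non-trapping, with strictly convex boundary and no conjugate points. The integrands belong to the space $\Omega_k$ of smooth functions on $SM$ of degree $k$ in the fiber angle. These are the functions on $M$ when $k=0$, and symmetric differentials otherwise.

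Pestov and Uhlmann \cite{PU04} found the analogue of filtered backprojection for $k=0$, and Monard \cite[Theorem 5.2]{M14} extended it to all $k$. It is a Fredholm equation
\begin{equation}\label{eq:intro}
f+W_k^2f=\text{an explicit backprojection of }If,
\end{equation}
with $W_k$ smoothing. The operator $W_0$ vanishes in constant curvature. Krishnan \cite{K10} solved \eqref{eq:intro} by a Neumann series for $k=0$ and nearly constant curvature. In \cite{M14} this is done for general $k$, under a smallness condition on the curvature which tightens as $|k|$ grows. Guillarmou and Monard \cite{GM17} treated negatively curved surfaces with trapping. Monard and Paternain \cite{MP20} allowed connections and gave explicit smallness conditions. A different approach, based on finitely many measurements, is studied in \cite{A26}.

Beyond the perturbative range, it is asked in \cite[Section 6.4]{M14} whether $Id+W_k^2$ remains invertible, and how to reconstruct $f$ when the series diverges. The conjecture that $Id+W_0^2$ is injective on every simple surface is stated in \cite[Section 2]{MP20}.

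\medskip
The present article answers both questions. First, we weight the data by a function computed from the scattering relation. The resulting equation has an error operator which is a strict contraction on every simple surface, for every $k$ (Theorem \ref{thm:rec}). This removes the curvature assumptions from the reconstruction of $f\in\Omega_k$, and also of $h\in\Omega_k$ from $I[X_\perp h]$. The proof compares the error operator with a compression of the Hilbert transform on the boundary. The unweighted compression appears in \cite{M16}, and we also use the factorization behind the range characterizations of \cite{PU04,PSU15}.

Second, for each $k$ we construct a simple surface on which $Id+W_k^2$ has a nontrivial kernel (Theorem \ref{thm:cex}). On that surface, the right-hand side of \eqref{eq:intro} does not determine $f$, although $If$ does.

\paragraph{Outline.} Section \ref{sec:SM} fixes notation and states the results we quote. Section \ref{sec:rec} contains the reconstruction formulas. Section \ref{sec:rot} studies a family of rotationally symmetric surfaces, which are perturbed in Section \ref{sec:cex} to produce the counterexample. Section \ref{sec:end} has concluding comments.

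\section{The geometry of the unit circle bundle}\label{sec:SM}

Let $X$ be the geodesic vector field, $V=\partial_\theta$ the vertical one, and $X_\perp=[X,V]$. Write $u=\sum u_m$ for the fiberwise Fourier expansion. The operators $\eta_\pm=\frac12(X\pm iX_\perp)$ map $\Omega_m$ to $\Omega_{m\pm1}$. We say that $u$ has \emph{parity} $p$ if $u(x,-v)=(-1)^pu(x,v)$.

Fix $k$, and let $\Pi_+$ and $\Pi_-$ project onto the modes $m>k$ and $m<k$. The shifted Hilbert transform of \cite{M14} is $H=H_{(k)}=-i(\Pi_+-\Pi_-)$. If $u$ has parity $k+1$ and $Xu=-f\in\Omega_k$, then $X\Pi_+u=\eta_-u_{k+1}$ and $X\Pi_-u=\eta_+u_{k-1}$. Hence
\begin{equation}\label{eq:comm}
XHu=-(X_\perp u)_k,\qquad -2X\Pi_+u=f+i(X_\perp u)_k .
\end{equation}

For $f\in\Omega_k$, let $u^f$ be the integral of $f$ along the future of the geodesic, and set
\[
W_kf=(X_\perp u^f)_k .
\]
We may replace $u^f$ here by minus the integral along the past, because the two differ by a first integral of parity $k$. We may also use their average, which has parity $k+1$ and which we call the \emph{mean solution}.

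The scattering relation $\alpha$ exchanges the two ends of each geodesic. It is a smooth involution of $\partial SM$. It preserves $|\mu|\,d\Sigma^2$, where $\mu$ is the normal component of $v$ and $d\Sigma^2$ is the product of arclength and $d\theta$. We denote by $A_-If$ the $\alpha$-odd extension of $If$ to $\partial SM$. Thus $A_-If=u-u\circ\alpha$ for every solution of $Xu=-f$.

We use the following facts about simple surfaces.
\begin{itemize}
\item[(A)] A smooth $\alpha$-invariant function $w$ on $\partial SM$ extends to a smooth first integral $w^\sharp$ on $SM$ (\cite{PU05}; see \cite[Lemma 2.1]{PSU15}).
\item[(B)] $I$ is injective on $\Omega_k$ \cite[Theorem 3.2]{M14}. The ray transform with a unitary connection is injective on smooth functions \cite{PSU12}.
\item[(C)] Every $b\in\Omega_m$ equals $w_m$ for some smooth first integral $w$ \cite[Lemma 5.6]{PSU15}.
\item[(D)] $W_k$ has a smooth kernel on $M\times M$. Its value at $(x,y)$ is computed from Jacobi fields along the geodesic from $x$ to $y$, and depends smoothly on the metric near that segment \cite[Proposition 5.3 and its proof]{M14}.
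\end{itemize}

\section{Exact reconstruction over $\Omega_k$ and $X_\perp\Omega_k$}\label{sec:rec}

\subsection{Weighted equations}

Let $\varrho$ be a smooth function on $\partial SM$, even in $v$, with $\varrho+\varrho\circ\alpha=1$. Put
\[
Qu=\varrho\,(u-u\circ\alpha),\qquad E=Id-Q,\qquad \J f=\varrho\,A_-If .
\]
Then $E$ is a projection onto the $\alpha$-invariant functions. For $f\in\Omega_k$, choose a smooth solution of $Xu=-f$, for instance by solving on a slightly larger surface. By (A), $u_\varrho^f=u-(Eu)^\sharp$ is smooth. It is the unique solution with boundary value $\J f$, and it has parity $k+1$. Define
\[
W_k^\varrho f=(X_\perp u^f_\varrho)_k,\qquad F_\varrho=-\big(X_\perp(EH\J f)^\sharp\big)_k .
\]
The function $F_\varrho$ is a filtered backprojection of the data $If$. For $\varrho=\frac12$ we have $W_k^\varrho=W_k$, and the second identity below is \eqref{eq:intro}.

\begin{lemma}\label{lem:weighted}
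For $f\in\Omega_k$ we have $\J W_k^\varrho f=QH\J f$ and $f+(W_k^\varrho)^2f=F_\varrho$.
\end{lemma}

\begin{proof}
Let $u=u^f_\varrho$. By \eqref{eq:comm}, $XHu=-W_k^\varrho f$. This gives the first identity, as well as
\[
Hu=u_\varrho^{W_k^\varrho f}+(EH\J f)^\sharp .
\]
Apply $(X_\perp\,\cdot)_k$ to this relation. By \eqref{eq:comm} again, the left side becomes $-XH^2u=Xu=-f$.
\end{proof}

\subsection{Study of the error operator}

From now on we take
\[
\varrho=\frac{|\mu|}{|\mu|+|\mu\circ\alpha|},\qquad \wW_k=W_k^\varrho,\qquad \|f\|_*=\|\J f\|_{L^2(\partial SM,\,d\Sigma^2)} .
\]
This weight is smooth and positive, because $|\mu|/|\mu\circ\alpha|$ is the Jacobian of $\alpha$. The measure $\varrho\,d\Sigma^2$ is $\alpha$-invariant, so $Q$ and $E$ are \emph{orthogonal} projections in $L^2(d\Sigma^2)$. By (B), $\|\cdot\|_*$ is a norm on $\Omega_k$.

\begin{theorem}\label{thm:rec}
Let $(M,g)$ be a simple surface and $k\in\Zm$. There is $q<1$ such that $\|\wW_kf\|_*\le q\|f\|_*$ for all $f\in\Omega_k$. Every $f\in\Omega_k$ is recovered from $If$ by either of the formulas
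\begin{equation}\label{eq:series}
f=\sum_{p\ge0}(-\wW_k^2)^pF_\varrho,\qquad
f=F_{1/2}-\sum_{p\ge0}W_k^2(-\wW_k^2)^pF_\varrho .
\end{equation}
After $n$ terms, the error in the first is at most $q^{2n}\|f\|_*$ in the norm $\|\cdot\|_*$. The error in the second is at most $C_lq^{2n}\|f\|_*$ in $C^l$, up to the boundary, for every $l$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:smoothing}
\|W_kf\|_{C^l}\le C_l\|f\|_* .
\end{equation}
By (C) and the open mapping theorem, there are $C$ and $l_0$ such that each $b\in\Omega_k$ equals $w_k$ for a first integral with $\|w\|_{C^0}\le C\|b\|_{C^{l_0}}$. Santal\'o's formula gives
\[
|(f,b)_{L^2(SM)}|=\Big|\int_{\partial_+SM}If\,\bar w\,|\mu|\,d\Sigma^2\Big|\le C'\|f\|_*\|b\|_{C^{l_0}} .
\]
Applying this to the derivatives of the kernel in (D) proves \eqref{eq:smoothing}.

We now work in the subspace of $L^2(\partial SM)$ of parity $k+1$, on which $H$ is unitary and skew-adjoint. Let $\mathcal Y$ be the closure of $\J\Omega_k$, and let $P=QHE$. For smooth $\alpha$-invariant $w$, \eqref{eq:comm} gives
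\begin{equation}\label{eq:factor}
Pw=\J(X_\perp w^\sharp)_k .
\end{equation}
In particular $\operatorname{ran}P\subset\mathcal Y$. Moreover $(X_\perp w^\sharp)_k=2i\eta_-w^\sharp_{k+1}$. This is an arbitrary element of $\Omega_k$, by (C) and the solvability of the $\bar\partial$-equation on a disc. So $\operatorname{ran}P$ is dense in $\mathcal Y$.

By \eqref{eq:smoothing}, the map $\J f\mapsto\J W_k^2f$ extends to a compact operator $\mathcal K$ on $\mathcal Y$. Lemma \ref{lem:weighted} with weight $\frac12$, combined with \eqref{eq:factor}, reads
\[
(Id+\mathcal K)y=-P\,\tfrac12(Id+\alpha^*)H\big(y/2\varrho\big).
\]
This holds for $y\in\J\Omega_k$, and so for all $y\in\mathcal Y$. Thus $\operatorname{ran}P$ contains a closed subspace of finite codimension in $\mathcal Y$. It is therefore closed, and equals $\mathcal Y$.

It follows that $\|EHy\|=\|P^*y\|\ge c_0\|y\|$ on $\mathcal Y$, for some $c_0>0$. Hence
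\[
\|QHy\|^2=\|y\|^2-\|EHy\|^2\le(1-c_0^2)\|y\|^2 .
\]
By Lemma \ref{lem:weighted}, this is the contraction estimate. The remainder of the first series is $(-\wW_k^2)^nf$. That of the second is $-W_k^2(-\wW_k^2)^nf$, which is controlled by \eqref{eq:smoothing}.
\end{proof}

By Lemma \ref{lem:weighted}, each application of $\wW_k^2$ costs one forward transform and one backprojection, as in \cite{M14}.

\begin{corollary}
Let $(M,g)$ be simple and $k\in\Zm$.
\begin{itemize}
\item[(i)] Every $h\in\Omega_k$ vanishing at the boundary is reconstructed from $I[X_\perp h]$ by geometrically convergent series.
\item[(ii)] If $M$ is rotationally symmetric, the unweighted series $\sum(-W_k^2)^pF_{1/2}$ converges to $f$ in $C^\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Since $I[Xh]=0$, we have $I[\eta_\pm h]=\pm\frac i2I[X_\perp h]$. Theorem \ref{thm:rec} in degrees $k\pm1$ gives $\eta_\pm h$, and then $h=-u^{\eta_+h+\eta_-h}$.

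(ii) Clairaut's relation gives $\varrho=\frac12$, so the two series in \eqref{eq:series} coincide.
\end{proof}

\section{A family of rotationally symmetric surfaces}\label{sec:rot}

\subsection{Geodesics and the kernel of $W_k$}

We use an Abel parametrization in the manner of Herglotz and Wiechert (see \cite[Chapter 2]{PSU23}). Let $\omega\ge0$ be smooth, even and supported in $[-2,2]$. Set
\[
a(\rho)=1+\int_0^\infty\omega\big(\sqrt{\rho^2+t^2}\big)\,dt,\qquad \Gamma=a(0),\qquad g_\omega=a^2d\rho^2+\rho^2ds^2,
\]
with $s\in\Rm/2\pi\Gamma\Zm$. This is a smooth complete metric on the plane, flat for $\rho\ge2$. If $\theta$ is the angle measured from $\partial_\rho$, then
\begin{equation}\label{eq:X}
aX=\cos\theta\,\partial_\rho+\frac{\sin\theta}{\rho}(a\partial_s-\partial_\theta),\qquad
aX_\perp=\sin\theta\,\partial_\rho-\frac{\cos\theta}{\rho}(a\partial_s-\partial_\theta).
\end{equation}
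So $c=\rho\sin\theta$ is conserved. The pair $(\rho,\theta)$ evolves as it does along a straight line in an auxiliary Euclidean plane with polar coordinates $(\rho,\psi)$, and $ds=a\,d\psi$. Along the segment from $x=(\rho,0)$ to $y=(\rho',\psi)$ in that plane, $s$ increases by the smooth function
\[
\phi(\rho,\rho',\psi)=\Gamma\psi+\int_{[x,y]}(a-\Gamma)\,d\psi .
\]

\begin{lemma}\label{lem:geo}
\begin{itemize}
\item[(i)] $\partial_\psi\phi\ge1$, and $g_\omega$ has no conjugate points.
\item[(ii)] Let $[x,y]\subset\{\rho\le7\}$ have distance $r$ from the origin. If $\omega\ge\omega_{\min}$ on $[0,r+d]$, where $0<d\le1$, then $\partial_\psi\phi\ge\omega_{\min}d^2/28$.
\item[(iii)] Along a complete geodesic, $s$ increases by $\Sigma(c)=\pi+\pi\int_c^\infty\omega$ modulo $2\pi\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a line at distance $c>0$ from the origin, and let $t=\sqrt{\rho^2-c^2}$. By Fubini's theorem, the increase of $s$ from the foot of the perpendicular to radius $\rho$ is
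\[
S=\arccos\frac c\rho+\frac\pi2\int_c^\rho\omega+\int_\rho^\infty\omega(R)\arctan\frac{Rt}{c\sqrt{R^2-\rho^2}}\,dR .
\]
This gives (iii) for $c>0$. The other values follow by symmetry, since $\Gamma=1+\int_0^\infty\omega$. Differentiating at fixed $\rho$, we find
\[
-\partial_cS=T(t):=\frac1t+\frac\pi2\omega(c)+\int_t^\infty\frac{\sqrt{u^2-t^2}}{tu}\,\omega\big(\sqrt{c^2+u^2}\big)\,du,\qquad T'(t)=-\frac{a(\rho)}{t^2}.
\]
By continuity we may assume that the endpoints are at distances $0<t_0<t_1$ from the foot. Then
\[
\partial_\psi\phi=\frac{T(t_1)\pm T(t_0)}{1/t_1\pm1/t_0},
\]
with the plus sign when the foot lies on the segment.

With the minus sign, this is the mean of $a\ge1$ over $[t_0,t_1]$ for the measure $dt/t^2$. In case (ii), $a\ge\omega_{\min}d/2$ on the part $t\le t_0+d/2$, whose relative weight is at least $d/14$.

With the plus sign, it is a convex combination of the numbers $t_iT(t_i)\ge1$. In case (ii), $tT(t)\ge\omega_{\min}d/4$. To see this, use the second term of $T$ if $t\ge d/3$, and the range $2d/3\le u\le d$ of the integral otherwise.

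Finally, up to a reparametrization of rays, the exponential map at $x$ is $(\rho',\psi)\mapsto(\rho',\phi/\Gamma)$ in polar coordinates. Its Jacobian is $\partial_\psi\phi/\Gamma>0$.
\end{proof}

For $\xi\in\Gamma^{-1}\Zm$, we represent the function $f=a^{-1}F(\rho)e^{i\xi s+ik\theta}$ of \emph{frequency} $\xi$ by $F$. The next lemma is a flat instance of the kernel computations in \cite{MP20}.

\begin{lemma}\label{lem:kernel}
In frequency $\xi$, the transport problem is that of the Euclidean plane with the unitary connection $iA$, where $A=\xi(a-\Gamma)d\psi$, in angular frequency $\xi\Gamma-k$. The kernel of $W_k$ with respect to $\rho'd\rho'$ is
\begin{equation}\label{eq:Wxi}
W^\xi(\rho,\rho')=\frac{i\xi}{2\pi}\int_0^{2\pi}e^{i\xi\phi-ik\psi}\int_0^1(1-t)\,\frac{a'}{\rho}\big(x+t(y-x)\big)\,dt\,d\psi .
\end{equation}
\end{lemma}

\begin{proof}
Replace the factor $e^{i\xi s+ik\theta}$ by $e^{i(\xi\Gamma-k)\psi}$. By \eqref{eq:X}, $aX$ and $aX_\perp$ become $v\cdot\nabla+iA(v)$ and $-v^\perp\cdot\nabla-iA(v^\perp)$. Let $\tilde f=Fe^{i(\xi\Gamma-k)\psi}$ and $U_t=\tilde f(x+tv)\exp(i\int_{[x,x+tv]}A)$. The solution of the transport problem is $\int_0^\infty U_t\,dt$. Stokes' formula gives
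\[
\big(-v^\perp\cdot\nabla-iA(v^\perp)+t^{-1}\partial_\theta\big)U_t=iU_t\int_0^t(1-t'/t)\,{\star dA}(x+t'v)\,dt' ,
\]
where $\star dA=\xi a'/\rho$. Integrating in $\theta$ and $t$ proves \eqref{eq:Wxi}.
\end{proof}

\subsection{Profiles which separate the frequencies}\label{sec:profiles}

Fix a smooth even function $\zeta$, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. A \emph{profile} is a smooth even $\omega_0\ge0$, supported in $(-1,1)$, such that $m=\int_0^\infty\omega_0$ is a positive integer. Given a profile and a small $\delta>0$, put
\[
d(R)=\delta+1-\zeta(R),\qquad \omega=\zeta\,d^{-50}+\delta^{-53}\omega_0,\qquad \xi_0=m/\Gamma .
\]
We let $\delta\to0$ through values for which $\Gamma$ is an integer. Then
\begin{equation}\label{eq:limit}
\xi_0\to0,\qquad \xi_0\,\omega\to\omega_0\ \text{ in }C^2 .
\end{equation}

From now on, constants are independent of $\omega_0$ and $\delta$, provided that $\delta$ is small enough in terms of $\omega_0$. For a segment in $\{\rho\le7\}$ at distance $r$ from the origin, write $d=d(r)$. Then
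\begin{equation}\label{eq:bounds}
\|a\|_{C^{10}(\rho\ge r)}\le Cd^{-60},\qquad \partial_\psi\phi\ge C^{-1}d^{-48}.
\end{equation}
The first bound holds because $\omega_0$ contributes only when $r\le1$, and then $d=\delta$. For the second, use Lemma \ref{lem:geo}(i) if $d\ge\frac14$. Otherwise $\omega\ge C^{-1}d^{-50}$ on $[0,r+C^{-1}d]$, and Lemma \ref{lem:geo}(ii) applies.

The first five $\psi$-derivatives of $\phi$ are $O(d^{-60})$. For $r>1$ this is seen from $\phi=\int_{[x,y]}a\,d\psi$, and for $r\le1$ from the definition.

\begin{lemma}\label{lem:osc}
Suppose that the integrand of $\int e^{i\xi\Psi}b$ is periodic or compactly supported on a bounded interval. Suppose that at each point there is $d\in(0,2]$ such that $\Psi'\ge C^{-1}d^{-48}$, and such that the derivatives of order at most $4$ of $\Psi'$ and $b$ are $O(d^{-60})$. Then the integral is $O(|\xi|^{-4})$. In particular, $W^\xi=O(|\xi|^{-3})$ for $\rho,\rho'\le7$.
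\end{lemma}

\begin{proof}
Integrate by parts four times. Each resulting term has one factor derived from $b$, some number $p\le4$ of derivatives of $\Psi'$, and the denominator $(\Psi')^{4+p}$. It is $O(d^{48(4+p)-60(p+1)})=O(1)$.
\end{proof}

\section{Non-injectivity of $Id+W_k^2$}\label{sec:cex}

\begin{theorem}\label{thm:cex}
For every $k\in\Zm$ there are a smooth simple surface and a nonzero $f\in\Omega_k$ such that $f+W_k^2f=0$.
\end{theorem}

Complex conjugation intertwines $W_k$ and $W_{-k}$. We may therefore assume $k\le0$, and we will solve $f+iW_kf=0$.

The surface consists of a rotationally symmetric core and a nearly flat collar. The core is tuned so that a unit source in the collar produces a very large response, carried by nearly radial geodesics. In a flat collar, $W_k$ barely sees this response. A weak oscillation of the metric converts part of it into a source of another frequency, and an oscillation of the boundary converts that source back. The amplitude and phase of the second oscillation are chosen so that the loop closes.

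\subsection{The surfaces}

Let $J$ be a large integer. Fix a smooth nonzero $\lambda_0\ge0$ supported in $(4,5)$, and set
\[
\varepsilon=J^{-90},\qquad \lambda=\varepsilon\lambda_0(\rho)(e^{iJs}+e^{-iJs}),\qquad \|\lambda\|:=\|\lambda\|_{C^{20}}=O(J^{-70}).
\]
With $\omega$ as in Section \ref{sec:profiles}, we use the metric and the domains
\[
g=e^{2\lambda}g_\omega,\qquad M_\beta=\{\rho\le6+\operatorname{Re}(\beta e^{iJs})\},\qquad \beta\in\mathbb C,\ |\beta|\le J^{-3}.
\]
The parameters are chosen in the order $J$, $\omega_0$, $\delta$, $\beta$. The symbol $o(1)$ refers to $J\to\infty$.

\begin{lemma}
For $J$ large, $\{\rho\le7\}$ and $M_\beta$ are simple for $g$.
\end{lemma}

\begin{proof}
The boundaries lie in the flat region and are strictly convex. A geodesic which avoids $\{\rho<2\}$ is close to a straight segment. It has bounded length and the curvature along it is small, so it has no conjugate points.

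Any other geodesic agrees in $\{\rho\le4\}$ with a geodesic of $g_\omega$, and leaves transversally at both ends. By Lemma \ref{lem:geo}(i), the Jacobi equation along the complete geodesic of $g_\omega$ has a positive solution. This solution is affine on the two flat ends, and hence nondecreasing toward infinity. Continue it from $\rho=4$ along the two perturbed ends instead. These have bounded length and small curvature, so the solution stays positive. Sturm's theorem excludes conjugate points.
\end{proof}

By (D), the kernel of $W_k$ on $M_\beta$ is the restriction of its kernel on $\{\rho\le7\}$. We split the latter into the core $M_1=\{\rho\le3\}$ and the collar $N=\{3<\rho\le7\}$. The corresponding blocks are $W_{11},W_{1N},W_{N1},W_{NN}$, where the first index is the output.

We only consider functions with frequencies in $\xi_0+J\Zm$. On $N$ they have the form $F(z)e^{i\xi_0s+ik\theta}$, where $z=(\rho,s)$ and $F$ is $2\pi/J$-periodic in $s$. Kernels on $N$ act on $F$ and are taken with respect to $d\mathfrak m=\rho\,d\rho\,J\,ds/2\pi$ on one period. \emph{They are always measured in the supremum norm.} On $M_1$ we use the representation of Lemma \ref{lem:kernel} in each frequency.

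We will see that $Id+iW_{11}$ is invertible in these frequencies. Eliminating the core then reduces the equation $f+iW_kf=0$ on $M_\beta$ to
\begin{equation}\label{eq:schur}
F+\cS(1_{M_\beta}F)=0,\qquad \cS=iW_{NN}+W_{N1}(Id+iW_{11})^{-1}W_{1N}.
\end{equation}

\subsection{The high frequencies}

Label an oriented geodesic meeting $M_1$ by the values of $c\in[-3,3]$ and $\sigma=s+\theta$ as it leaves $M_1$. By Lemma \ref{lem:geo}(iii), its reverse has label $(-c,\sigma-\Sigma(c))$.

Given $z\in N$ and $c$, exactly one such geodesic passes through $z$ after leaving $M_1$. Call its label $(c,\sigma(z,c))$ and its angle at $z$ $\theta(z,c)$. If $\rho\le4$ or $\lambda=0$, then
\[
\theta(z,c)=\theta_\rho(c):=\arcsin(c/\rho),\qquad \sigma(z,c)=s+\theta_\rho(c).
\]
In general, these functions depend smoothly on $\lambda$ and not at all on $\omega$.

Let $f$ be supported in $N$. Its integral over the outgoing half of the geodesic $(c,\sigma)$ is $\sum_\xi e^{i\xi\sigma}\sE_\xi f(c)$. By Santal\'o's formula,
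\[
\sE_\xi f(c)=\int F(z)\,e^{i\xi_0s-i\xi\sigma(z,c)}\gamma(z,c)\,d\mathfrak m,\qquad \gamma=e^{2\lambda+ik\theta(z,c)}\partial_c\theta(z,c).
\]
Next, let $u=-G(c)e^{i\xi\sigma}$ on the outgoing halves, and $u=0$ on the rest of $SN$. Write $u_{k\pm1}$ as integrals in $c$ and apply $\eta_\mp$. This shows that $(X_\perp u)_k$ is represented by
\[
\sD_\xi G(z)=\int_{-3}^3G(c)\,e^{i\xi\sigma(z,c)-i\xi_0s}\big(p_0(z,c)+\xi p_1(z,c)\big)\,dc .
\]
The functions $\gamma,p_0,p_1$ are smooth and depend smoothly on $\lambda$. They are independent of $\omega$, and also of $\lambda$ when $\rho\le4$.

For $f$ supported in $M_1$, write $\sum_\xi e^{i\xi\sigma}I_\xi f(c)$ for its ray transform. Fix an even cutoff $\zeta_1$, equal to $1$ on $[-2.2,2.2]$ and supported in $(-2.8,2.8)$. We compute $W_{1N}$ with the future integral, and the other two blocks with the past integral:
\begin{equation}\label{eq:blocks}
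\begin{aligned}
W_{N1}f&=\sum_\xi\sD_\xi I_\xi f,\qquad W_{1N}f=\sum_\xi\big(X_\perp(e^{i\xi\sigma}\sE_\xi f)\big)_k,\\
W_{NN}f&=W_{\rm sh}f+(-1)^k\sum_\xi\sD_\xi\big[\zeta_1(c)\,e^{-i\xi\Sigma(c)}\,\sE_\xi f(-c)\big].
\end{aligned}
\end{equation}
Here $W_{\rm sh}$ is obtained by weighting each geodesic segment by $1-\zeta_1(\min\rho)$. It involves only segments of bounded length in $\{\rho\ge2\}$, and the weight equals $1$ near the diagonal. By (D), its kernel is smooth, is independent of $\omega$, and depends smoothly on $\lambda$.

\begin{lemma}\label{lem:high}
For $\xi\ne\xi_0$, the kernel of each term of frequency $\xi$ in \eqref{eq:blocks} differs from its value at $\lambda=0$ by $O(\|\lambda\|\,|\xi|^{-2})$. For $W_{\rm sh}$, and for the term $\xi=\xi_0$ in $W_{NN}$, the difference is $O(\|\lambda\|)$.
\end{lemma}

\begin{proof}
The last assertion follows from smooth dependence on $\lambda$. For $W_{\rm sh}$, passing to one period sums $O(J)$ translates, each with a factor $2\pi/J$.

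In $W_{N1}$ and $W_{1N}$, only points $z$ with $\rho(z)\ge4$ matter. On $SM_1$ write $\sigma=s+\sigma_0(\rho,\theta)$. We have
\[
\int G\,I_\xi f\,dc=\iint G(\rho\sin\theta)F(\rho)e^{ik\theta-i\xi\sigma_0}\,d\theta\,\rho\,d\rho .
\]
Also $aX_\perp c=1$, and $aX_\perp\sigma$ is the integral of $a'/\rho$ along the forward ray in the auxiliary plane, by the computation in Lemma \ref{lem:kernel}. So both kernels are integrals over the fiber at the inner point, with phase $\pm\xi\Psi$, where
\[
\Psi=\sigma_0(\rho,\theta)-\sigma(z,\rho\sin\theta).
\]
For $\lambda=0$ we have $\Psi=\phi(\rho,\rho(z),\psi)-s(z)$, with $\psi=\theta-\arcsin(\rho\sin\theta/\rho(z))$ and $\partial_\theta\psi\ge\frac14$. Turning on $\lambda$ changes $\Psi$ by $O(\|\lambda\|)$ in $C^5$. By \eqref{eq:bounds}, Lemma \ref{lem:osc} applies.

In $W_{NN}$, the kernel is an integral in $c$ with compactly supported amplitude and phase $\xi\Psi$, where
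\[
\Psi=\sigma(z,c)-\sigma(z',-c)-\Sigma(c),\qquad \Psi'\ge C^{-1}+\pi\omega(c).
\]
Lemma \ref{lem:osc} applies with $d=d(c)$.

In all cases the amplitude contains at most one factor $\xi$. Differentiating along the path $t\lambda$, $0\le t\le1$, produces at most one more, together with a factor $O(\|\lambda\|)$.
\end{proof}

By Lemma \ref{lem:osc}, $Id+iW_{11}$ is uniformly invertible in the frequencies $\xi\neq\xi_0$ when $J$ is large.

\subsection{The low frequency}

Fix $J$ and $\omega_0$, and let $\delta\to0$. By \eqref{eq:limit}, the connection of Lemma \ref{lem:kernel} in frequency $\xi_0$ converges to a smooth unitary connection. The kernels in this frequency converge uniformly. For $\lambda=0$ this follows from \eqref{eq:Wxi}, and for their dependence on $\lambda$ it follows from the integrals in the last proof. Moreover,
\[
\sD_{\xi_0}G\to\sD G:=\int Gp_0\,dc,\qquad e^{-i\xi_0\Sigma(c)}\to\Phi(c):=\exp\Big(-i\pi\int_c^\infty\omega_0\Big).
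\]
Note that $\Phi(-c)=\overline{\Phi(c)}$, and that $\Phi=1$ for $|c|\ge1$. We now study this limit problem.

Let $\mathcal H$ be the space of $L^2$ functions of parity $k+1$ on a fiber over $\rho=3$. Such a function is determined by its outgoing values, at $|\theta|<\pi/2$, which we also regard as a function of $c=3\sin\theta$. Put
\[
\check u(\theta)=u(\pi-\theta)=(-1)^{k+1}u(-\theta).
\]
The scattering relation of $M_1$ acts on $\mathcal H$ by the unitary involution $u\mapsto\Phi\check u$, with $\Phi$ extended $\pi$-periodically. Let $\Ev$ and $\Od$ be the orthogonal projections onto its eigenspaces for $1$ and $-1$.

A unit mass $\delta_z$ at $z\in N$ has a mean solution which is a first integral on $SM_1$. Its boundary value there is $q_z=\Ev\,\gamma(z,\cdot)$. Suppose that $(Id+iW_{11})f_1=-iW_{1N}\delta_z$, and let $u$ be the mean solution for $f_1+\delta_z$. Its boundary value on $M_1$ is $q_z+w$, where $w=\Od\,w$ equals $-\frac12If_1$ on outgoing vectors. By \eqref{eq:comm}, which persists in the limit, $\Pi_+u$ is a first integral on $SM_1$. Therefore
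\begin{equation}\label{eq:bvp}
\Od\,\Pi_+(q_z+w)=0 .
\end{equation}

Assume that, for some $c_0>0$,
\begin{equation}\label{eq:coercive}
\|\Pi_+w\|\ge c_0\|w\|\quad\text{whenever }w=\Od\,w .
\end{equation}
If $f_1$ lies in the kernel of $Id+iW_{11}$, then \eqref{eq:bvp} holds with $q_z$ replaced by $0$. Hence $w=0$, and $f_1=0$ by (B). So $Id+iW_{11}$ is invertible in the limit problem, and also in frequency $\xi_0$ for small $\delta$. Furthermore, \eqref{eq:bvp} gives
\[
If_1=\sR q_z,\qquad \sR=2(\Od\,\Pi_+\Od+\Ev)^{-1}\Od\,\Pi_+ .
\]
The low frequency part of $W_{N1}(Id+iW_{11})^{-1}W_{1N}$ thus converges uniformly to the kernel
\begin{equation}\label{eq:low}
i\,(\sD\sR q_{z'})(z).
\end{equation}

We mark the case $\lambda=0$ by a superscript $0$. In that case $\gamma$ is
\[
\gamma_\rho(c)=\frac{e^{ik\theta_\rho(c)}}{\sqrt{\rho^2-c^2}} .
\]
The function $P_\rho=\frac12(\gamma_\rho+\check\gamma_\rho)$ belongs to the space $\mathcal P$ of polynomials in $c$ of degree less than $|k|$ and parity $k+1$. Its coefficients are bounded for $3\le\rho\le7$. We have
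\begin{equation}\label{eq:q0}
q^0_\rho=P_\rho+\tfrac12(\Phi-1)\check\gamma_\rho,\qquad p_0^0(\rho,c)=\frac1{2\pi}\partial_c[\gamma_\rho(-c)],
\end{equation}
where the second formula follows from $X_\perp c=1$.

If $G=\Od\,G$, then $G(-c)=(-1)^kG(c)$ for $|c|\ge1$. For such $G$,
\begin{equation}\label{eq:D0}
\sD^0G=\int G\,\tilde p\,dc,\qquad \tilde p=\zeta\,p_0^0+\frac{1-\zeta}{2\pi}\,\partial_c[P_\rho(-c)] .
\end{equation}
Unlike $p_0^0$, the kernel $\tilde p$ stays bounded as $\rho\to3$.

\subsection{Choice of the core}

We first define a target phase $\Phi_*$ by prescribing its Wiener--Hopf factorization. Let $\nu=200$, $\Lambda=J^{\nu/2}=J^{100}$, and
\[
h_0(\theta)=\left(\frac{1-(1-J^{-1/2})e^{-2i\theta}}{1-(1-J^{-1})e^{-2i\theta}}\right)^{\nu}.
\]
Fix an even cutoff $\zeta_0$, equal to $1$ near $\theta=0$ and supported in $|c|<1$. Let $r$ be the holomorphic function of $e^{-2i\theta}$ in the unit disc, vanishing at the center, with $\operatorname{Im}r=(\zeta_0-1)\operatorname{Im}\log h_0$ on the circle. Then $r=O(J^{-1/2})$ with all derivatives. Set
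\[
h=h_0e^r,\qquad \Phi_*=h/\bar h .
\]
The following properties are immediate from the formulas.
\begin{itemize}
\item $h$ and $1/h$ have only nonpositive modes, $h(-\theta)=\overline{h(\theta)}$, and $C^{-1}\le|h|\le C\Lambda$.
\item The argument of $\Phi_*$ is odd and supported in $|c|<1$.
\item $h\to1$ uniformly on $\operatorname{Im}\theta\le0$ away from $\pi\Zm$. In particular, $1/h\to1$ and $\Phi_*\to1$ in $L^2$.
\end{itemize}
The phase $\Phi_*$ does not come from a profile, because its argument is not monotone. We approximate it by steep staircases.

\begin{lemma}\label{lem:stairs}
Fix $J$. There are profiles whose phases $\Phi_n$ converge to $\Phi_*$ in measure, and such that \eqref{eq:coercive} holds with one constant for $\Phi_*$ and all $\Phi_n$. The kernels \eqref{eq:low} for $\Phi_n$ converge uniformly to the same expression for $\Phi_*$.
\end{lemma}

\begin{proof}
Approximate the argument of $\Phi_*$ uniformly by an odd step function supported in $|c|<1$. Let its jumps $d_j$ be small and located at points $\theta_j$. For each $j$, take a Blaschke factor in $e^{2i\theta}$ whose zero is very close to $e^{2i\theta_j}$. After normalization, its argument is uniformly close to a smooth nondecreasing function $b_j$ which goes from $0$ to $2\pi$ in a tiny interval around $\theta_j$. Make these choices symmetric under $\theta\mapsto-\theta$.

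The function $\sum_j(1+d_j/2\pi)b_j$ is nondecreasing and has even derivative. Its total increase is a positive multiple of $2\pi$, since $\sum d_j=0$. It is therefore the argument of the phase of a profile. In this way we obtain phases $\Phi_n$ and finite Blaschke products $\mathcal B_n$ such that
\[
\|\Phi_n-\mathcal B_n\Phi_*\|_\infty\to0,\qquad \mathcal B_n\to1\ \text{ in measure}.
\]

For $y\in\operatorname{ran}\Pi_+$ we have $\Pi_+h^{-1}\Pi_+(\mathcal B_n\Phi_*y)=\mathcal B_ny/\bar h$. Hence
\[
\|y\|\le C\Lambda\|\Pi_+(\Phi y)\|
\]
for $\Phi=\Phi_n$ with $n$ large, and likewise for $\Phi=\Phi_*$. Now let $w+\Phi\check w=0$, and write $w_\pm=\Pi_\pm w$. Since $k\le0$, we have $\check w_-\in\operatorname{ran}\Pi_+$. Also $\Pi_+(\Phi\check w_-)=-\Pi_+(w_++\Phi\check w_+)$. It follows that $\|w_-\|\le2C\Lambda\|w_+\|$, which is \eqref{eq:coercive}.

The projections $\Od$ and $\Ev$ converge strongly as $n\to\infty$. By the uniform bound \eqref{eq:coercive}, so does $\sR$. By \eqref{eq:q0}, the functions $q_z$ converge uniformly in $z$ and range in a precompact subset of $\mathcal H$. Finally, $\sD-\sD^0$ has a bounded kernel, and $\sD^0$ is given by \eqref{eq:D0}.
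\end{proof}

From now on, $\sR$ and $q_z$ refer to $\Phi_*$. Let $\iota\in\{0,1\}$ be congruent to $k$ modulo $2$.

\begin{lemma}\label{lem:response}
\begin{itemize}
\item[(i)] If $q=\Ev\,q$, then $\|\sR q\|\le C\Lambda\|q\|$ and $\|\sD^0\sR q\|_\infty\le C\|q\|$.
\item[(ii)] $\|\sD^0\sR q^0_\rho\|_\infty=o(1)$, uniformly in $\rho$.
\item[(iii)] There is $b_0\ne0$ such that, in the variable $x=2J\theta$ and uniformly in $\rho$,
\[
\Lambda^{-1}J^{\iota/2}\,\sR q^0_\rho\longrightarrow\frac{b_0}{\rho}\,x^\iota(1+ix)^{-\nu}\quad\text{in }L^1(dx).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $P\in\mathcal P$ so that $Y=q/h-P/|h|^2$ is orthogonal to $\mathcal P$. Since $|h|^{-2}\to1$ in $L^1$, such a $P$ exists and $\|P\|\le C\|q\|$. We have $\check Y=Y$, so $Y$ has no modes of order less than $|k|$ in absolute value. Thus $Y=\frac12(Z+\check Z)$, where $Z=2\Pi_-Y$.

The function $u=hZ+P/\bar h$ satisfies $\Ev\,u=q$. Moreover $\Pi_+u=P/\bar h$, which is fixed by $\Ev$. So $w=u-q$ solves \eqref{eq:bvp}, and
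\begin{equation}\label{eq:R}
\sR q=2\big(q-P/\bar h-hZ\big).
\end{equation}
This proves the first bound in (i).

Next we claim that $|\int hZ\tilde p\,dc|\le C\|Z\|$. Insert a fixed cutoff in the complex variable $\theta$, equal to $1$ near $0$ and supported in $|\theta|<1/10$. Away from $0$, $h$ is bounded. On the support of the cutoff, $hZ\tilde p\,dc/d\theta$ is holomorphic for $\operatorname{Im}\theta<0$. Stokes' formula moves that part of the integral to the region where the cutoff is not constant. There $h$ is bounded, and the norm of $Z$ on each horizontal line is at most $\|Z\|$. This proves the claim.

By \eqref{eq:D0} and \eqref{eq:R}, we get
\[
\|\sD^0\sR q\|_\infty\le C\big(\|q-P/\bar h\|+\|Y\|\big),
\]
which completes (i). For $q=q_\rho^0$, \eqref{eq:q0} shows that $q-P_\rho$, $P-P_\rho$ and $Y$ tend to $0$ in $L^2$. This gives (ii).

For (iii), write
\[
Y=(P_\rho-P)+(h^{-1}-1)P_\rho+\tfrac12(\bar h^{-1}-h^{-1})\check\gamma_\rho-(|h|^{-2}-1)P .
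\]
The first term is annihilated by $\Pi_-$, and the third is supported in $|c|\le1$. In the variable $y=2\sqrt J\,\theta$ we have, for every $l\ge0$,
\[
|\partial_y^l(h^{-1}-1)|\le C_l(1+|y|)^{-1-l},\qquad h^{-1}\to\ell(y):=\Big(\frac{iy}{1+iy}\Big)^{\nu}.
\]
The kernel of $\Pi_-$ differs near the diagonal by a smooth function from that of the projection onto negative frequencies on the line,
\[
\Pi_\infty G(y)=\tfrac12G(y)-\frac{i}{2\pi}\,\mathrm{p.v.}\!\int\frac{G(t)}{y-t}\,dt .
\]
Hence $Z$ converges in $C^2_{\rm loc}$ of the variable $y$. Since $\Pi_\infty$ fixes $\ell-1$ and annihilates $\bar\ell-1$, the limit is
\[
Z_\infty=\rho^{-1}(\ell-1)-2P_\rho(0)\,\Pi_\infty(|\ell|^2-1).
\]

If $k$ is even, then $P_\rho(0)=0$ and $Z_\infty(0)=-1/\rho$. If $k$ is odd, then $P_\rho(0)=1/\rho$ and
\[
Z_\infty'(0)=-\frac{i}{\pi\rho}\int|\ell(t)|^2t^{-2}\,dt\ne0 .
\]
In the odd case we also have, exactly, $Z(0)=Y(0)=O(1/\Lambda)$.

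In both cases, $J^{\iota/2}Z$ converges to a nonzero multiple of $x^\iota/\rho$. It is $O(1+|x|)$ on $|y|\le1$. On that interval, $h/\Lambda$ is $O((1+|x|)^{-\nu})$ and converges to $(1+ix)^{-\nu}$. Dominated convergence applies there. The range $|y|\ge1$, where $h$ is bounded, and the first two terms of \eqref{eq:R} contribute $O(J^{3/2}/\Lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cex}}

Put $L=\varepsilon\Lambda J^{2-\iota/2}=J^{12-\iota/2}$.

\begin{proposition}\label{prop:S}
For each large $J$, one can choose $\omega_0$ and then $\delta$ so that $Id+iW_{11}$ is invertible in the frequencies $\xi_0+J\Zm$, and $\cS=\cS^0+B+\mathcal E$ with the following properties.
\begin{itemize}
\item[(i)] $\cS^0$ commutes with translations in $s$, and its kernel is $o(1)$.
\item[(ii)] The kernel of $\mathcal E$ is $O(J^{-40})$.
\item[(iii)] $B(z,z')=L\sum_\pm e^{\pm iJs}B_\pm(\rho,\rho')$. As $J\to\infty$, $B_+\to0$ and $B_-\to B_\infty$ uniformly, where $B_\infty$ is bounded and continuous and $b:=B_\infty(6,6)\ne0$.
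\end{itemize}
\end{proposition}

\begin{proof}
Take a profile far along the sequence of Lemma \ref{lem:stairs}, and then take $\delta$ small. We can arrange that replacing the low frequency terms by their limits for $\Phi_*$ costs at most $J^{-40}$.

Let $\cS^0$ be the operator $\cS$ for $\lambda=0$. Its high frequencies contribute $O(J^{-3})$ by Lemma \ref{lem:osc}. Its term \eqref{eq:low} is $o(1)$ by Lemma \ref{lem:response}(ii). The limiting low frequency part of $W^0_{NN}$ vanishes when $\Phi=1$, by \eqref{eq:Wxi} with $\xi=0$. By \eqref{eq:blocks} it is therefore $O(\|\Phi_*-1\|_{L^1})=o(1)$. This proves (i).

By Lemma \ref{lem:high}, all terms of $\cS-\cS^0$ other than \eqref{eq:low} add up to $O(\|\lambda\|)$. Let $\dot\sD$ be the part of $\sD-\sD^0$ which is linear in $\lambda$. Since $q_{z'}-q^0_{\rho'}=O(\|\lambda\|)$, Lemma \ref{lem:response}(i) gives
\[
\sD\sR q_{z'}-\sD^0\sR q^0_{\rho'}=\dot\sD\sR q_{\rho'}^0+O\big(\|\lambda\|+\Lambda\|\lambda\|^2\big).
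\]
So (ii) holds with $B(z,z')=i(\dot\sD\sR q^0_{\rho'})(z)$.

It remains to compute the kernel of $\dot\sD$ for $\lambda=\lambda_0e^{\pm iJs}$. It vanishes for $\rho\le4$. For $\rho\ge4$, we test it on $G\in C_c^\infty(-3,3)$. The geodesic vector field of the perturbed metric is $e^{-\lambda}(X-(X_\perp\lambda)V)$. The variation $\dot u$ of $u=-G(c)$ therefore solves $X\dot u=(X_\perp\lambda)Vu$, which gives
\[
\dot u=e^{\pm iJs}G'(c)\int_4^\rho\big(\pm iJ\lambda_0(r)\cos\theta_r-c\lambda_0'(r)\big)e^{\mp iJ(\theta_r-\theta_\rho)}\,dr .
\]
Now use $X_\perp=\tan\theta\,X-(\rho\cos\theta)^{-1}(\partial_s-\partial_\theta)$, integrate against $e^{-ik\theta}d\theta/2\pi$, and remove all derivatives from $G$ by parts. The $\partial_s$ term dominates. The other terms, including the variation of $X_\perp$ itself, are $O(J^2)$. The kernel is $e^{\pm iJs}$ times
\[
\pm\frac{iJ^3}{2\pi}\,\frac{e^{-ik\theta_\rho}}{\rho^2-c^2}\int_4^\rho\lambda_0(r)\cos\theta_r\;\partial_c(\theta_r-\theta_\rho)\,e^{\mp iJ(\theta_r-\theta_\rho)}\,dr+O(J^2).
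\]

Substitute $c=3\sin(x/2J)$. Then $J(\theta_r-\theta_\rho)\to xt$, where $t=\frac32(1/r-1/\rho)\in[0,1)$. By Lemma \ref{lem:response}(iii), $B_\pm$ converges uniformly to a nonzero constant times
\[
\frac1{\rho^2\rho'}\int_4^\rho\lambda_0(r)\,t\int_\Rm x^\iota(1+ix)^{-\nu}e^{\mp ixt}\,dx\,dr .
\]
The inner integral is $0$ for the upper sign. For the lower sign it equals
\[
\frac{2\pi}{(\nu-1)!}\,(-i\partial_t)^\iota\big(t^{\nu-1}e^{-t}\big),
\]
which is nonzero and has constant argument for $0<t<1$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cex}]
Let $1_0$ be the indicator function of $M_0=\{\rho\le6\}$, and let $T=(Id+\cS^01_0)^{-1}$. The operator $B$ annihilates functions with zero mean in $s$, and its range consists of such functions. Hence $B1_0TB=0$, and
\[
\big(Id+(\cS^0+B)1_0\big)^{-1}=(Id-TB1_0)T .
\]
This inverse has norm $O(L)$. Applying it to $\cS^0+B$ gives $T\cS^0+TB(Id-1_0T\cS^0)$, whose kernel is $B+o(L)$. Since $L^2J^{-40}\to0$, the resolvent identity shows that adding $\mathcal E$ changes this kernel by $o(1)$. Therefore
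\[
\mathcal G:=(Id+\cS1_0)^{-1}\cS=B+o(L).
\]
With $\chi_\beta=1_{M_\beta}-1_0$, equation \eqref{eq:schur} is equivalent to $F+\mathcal G(\chi_\beta F)=0$.

Take $\beta=\beta_0/L$ with $|\beta_0|\le1/|b|$. Then $\chi_\beta$ is supported in the strip $U=\{|\rho-6|\le1/(|b|L)\}$, and
\[
L\int|\chi_\beta|\,d\mathfrak m=O(1),\qquad L\int\chi_\beta\,e^{-iJs}\,d\mathfrak m=3\beta_0+o(1).
\]
On $U\times U$ we have $\mathcal G(z,z')=L(be^{-iJs}+o(1))$. As an operator on $L^\infty(U)$, this gives
\[
\mathcal G\chi_\beta F=b\,e^{-iJs}\,L\int\chi_\beta F\,d\mathfrak m+\mathcal E_\beta F,
\]
where $\mathcal E_\beta$ is norm continuous in $\beta$ and is uniformly $o(1)$.

The function $F=(Id+\mathcal E_\beta)^{-1}e^{-iJs}$ solves $F+\mathcal G\chi_\beta F=0$ on $U$ if and only if
\[
0=1+bL\int\chi_\beta\,(Id+\mathcal E_\beta)^{-1}e^{-iJs}\,d\mathfrak m=1+3b\beta_0+o(1).
\]
The right side is continuous in $\beta_0$. For $J$ large, it has winding number $1$ on the circle $|\beta_0|=1/|b|$. It therefore vanishes at some point of the disc.

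For this $\beta$, extend $F$ to $N$ by $F=-\mathcal G\chi_\beta F$. We obtain a nonzero bounded solution of \eqref{eq:schur}, and that equation forces $1_{M_\beta}F\ne0$. Extend $1_{M_\beta}F$ to the core by $-i(Id+iW_{11})^{-1}W_{1N}(1_{M_\beta}F)$. The result is a nonzero $f$ on the simple surface $M_\beta$ with $f+iW_kf=0$. It is smooth by (D), and $f+W_k^2f=0$.
\end{proof}

\section{Concluding comments}\label{sec:end}

\begin{itemize}
\item[(i)] The operator $W_k$ is compact. So on the surfaces of Theorem \ref{thm:cex}, the adjoint $Id+(W_k^\star)^2$, which appears in the second Fredholm equation of \cite{M14}, also has a kernel in $L^2$. Theorem \ref{thm:rec} still applies to these surfaces.
\item[(ii)] The rate $q$ in Theorem \ref{thm:rec} comes from a compactness argument, and we have no explicit bound for it.
\item[(iii)] No sign condition on the curvature is imposed in our construction. We do not know whether $Id+W_0^2$ is injective on all simple surfaces of nonpositive curvature.
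\end{itemize}

\end{document}
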